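# Concentric Shell Condensate as the Ground State of a Self-Bound Three-Component Bose Gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** A shell-shaped Bose–Einstein condensate normally needs microgravity or a carefully balanced trap. Self-bound shells have been proposed in three-component (1,2,3) mixtures, but the original ones are not ground states. The known remedy is numerical and needs a second liquid tuned close to its binding threshold. Here we prove, for the full three-dimensional extended Gross–Pitaevskii energy, that one droplet suffices. A (2,3) droplet saturated with component 2 has an inverse-square density tail. This tail binds component 1 whenever $m_1|g_{12}|/(m_2g_{22})>1/8$, however strong the 1–3 repulsion. Under explicit inequalities on the couplings, for every large core and a set of atom numbers of positive relative measure, every ground state is exactly spherical. Component 1 forms a shell whose thickness stays bounded as the radius $R$ grows. The state has no unstable mode and has at least of order $R^2$ bound collective modes. In $^{23}$Na–$^{39}$K–$^{41}$K, the required attraction $|a_{12}|$ falls from about $38a_0$ to $4.7a_0$.

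---

A condensate on a closed surface gives access to superfluidity with curvature and without boundaries [1]. Such shells have been made in orbit [2] and in a trapped immiscible mixture [3]. Ma and Cui [4] proposed to remove the trap by using quantum droplets [5]. In their scheme the pairs (1,2) and (2,3) both form liquids, and one liquid encloses the other.

Later work showed that this arrangement is fragile. Ancilotto [6] found that the shells of Ref. [4] lie higher in energy than a dimer of two touching droplets. The thinnest shell was the least stable, which cast doubt on thin shells around large cores. He then found numerically that a shell returns when the (1,2) liquid wets the core completely [7]. This happens at $a_{12}\approx-42a_0$, a few Bohr radii beyond the self-binding threshold of that liquid. The resulting shell is diffuse, and Ref. [7] leaves thin shells as an open goal. To our knowledge, no published proof shows that a self-bound shell is a global energy minimum.

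In this work we give such a proof, for shells of arbitrarily small thickness-to-radius ratio. We assume no symmetry, density locking or sharp interface, and the masses are arbitrary. The pair (1,2) need not form a liquid. Instead, component 1 is expelled from the core and adsorbed on the dilute tail of component 2 that surrounds it.

Several ingredients have precedents. Surface-bound impurities go back to Andreev's states of $^3$He on $^4$He [8]. Bighin *et al.* [9] found single-impurity surface states on a density-locked droplet, produced by competing mean-field and fluctuation potentials. Adsorbed condensate films have been studied at walls and at interfaces between repulsive condensates [10], and the saturation of imbalanced droplets in Ref. [11]. Our symmetry argument is the reflection method of Lopes and Mariş [12]. The new elements are the binding criterion and the ground-state and excitation theorems for the shell.

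We use the energy functional of Ref. [4], with $\hbar=1$, $n_i=|\phi_i|^2$ and $N_i=\int n_i\,d^3r$:

$$
E=\int (T+\epsilon)\,d^3r,\qquad T=\sum_i\frac{|\nabla\phi_i|^2}{2m_i},\qquad \epsilon=\epsilon_{\rm mf}+\epsilon_{\rm qf}. \tag{1}
$$

Here $\epsilon_{\rm mf}=\frac12\sum_{ij}g_{ij}n_in_j$ and $g_{ij}=2\pi a_{ij}(m_i+m_j)/(m_im_j)$. The Bogoliubov expression for the fluctuation energy $\epsilon_{\rm qf}$ is complex when the mean field is unstable, so a prescription is needed. We require only the following.

**(A)** $\epsilon_{\rm qf}$ is homogeneous of degree $5/2$ in the densities, positive for $n\ne0$, and nondecreasing in each density. It is $C^2$ in the real amplitudes $\phi_i$, and it and these derivatives depend continuously on the couplings.

The common form $\frac{8}{15\pi^2}(\sum_i m_i^{3/5}g_{ii}n_i)^{5/2}$ [13] satisfies (A). So does the real part of the full three-component integral of Ref. [4] (Sec. I of the Supplementary Materials).

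We consider couplings with

$$
g_{ii}>0,\qquad g_{23}<-\sqrt{g_{22}g_{33}}, \tag{2}
$$

$$
\frac{m_2\,g_{22}}{8m_1}<-g_{12}\le\min\Big\{\sqrt{g_{11}g_{22}},\ \frac{g_{13}g_{22}}{|g_{23}|}\Big\}. \tag{3}
$$

Condition (2) makes (2,3) a liquid. To select atom numbers we introduce

$$
F=E-\mu_1N_1-\mu_2N_2 . \tag{4}
$$

A *ground state* always means a global minimizer of $E$ at fixed $(N_1,N_2,N_3)$. The letters $c,C,\ell$ denote positive constants independent of $N_3$.

**Theorem 1.** *Assume (A), (2) and (3). There is $\mu_*>0$ such that the following holds for every $\mu_1\in(-\mu_*,0)$, all but countably many $\mu_2\in(-\mu_*,0)$, and all sufficiently large $N_3$.*

*(a) $F$ has a minimizer at fixed $N_3$, and it is a ground state for its own atom numbers. Every ground state with those numbers is positive and spherically symmetric, up to a translation and constant phases.*

*(b) Each such state has a radius $R$, of order $N_3^{1/3}$, for which*

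$$
n_1(R)\ge c,\qquad n_1(r)\le Ce^{-|r-R|/\ell},\qquad cR^2\le N_1\le CR^2 . \tag{5}
$$

*For $r\le R-C$ the state is close to the uniform (2,3) liquid. Beyond $R$ all densities decay exponentially.*

*(c) Statements (a) and (b) hold uniformly in a neighborhood of the chosen couplings and chemical potentials. At each large $N_3$, the resulting pairs $(N_1,N_2)$ fill a set of outer area at least $cN_3^{5/3}$ in a rectangle with sides $CN_3^{2/3}$ and $CN_3$.*

Part (c) shows that the atom numbers need no fine tuning. It also extends the result, when (3) allows $g_{12}=-\sqrt{g_{11}g_{22}}$, to an interval beyond that value. There both pairs form droplets, as in Ref. [4].

We now explain the three steps of the proof, starting with the symmetry. The advantage of (4) is that only one constraint remains. Take a nonnegative minimizer $\phi$ of $F$ and any plane that bisects $N_3$. Reflecting either half gives two fields with the correct $N_3$. Their values of $F$ average to the minimum, so both are minimizers. Each solves the same elliptic system as $\phi$ and agrees with $\phi$ on a half-space. By unique continuation, $\phi$ is symmetric about the plane. Three orthogonal bisecting planes therefore meet at a center of inversion. Every plane through that center bisects $N_3$, so $\phi$ is radial.

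Any ground state with the same three atom numbers has the same $F$, and is radial too. This excludes dimers and off-center cores at finite $N_3$.

Next we identify the core. Define

$$
U=\epsilon-\mu_1n_1-\mu_2n_2,\qquad \mu_3^c=\inf_{n_3>0}\frac{U}{n_3},\qquad W=U-\mu_3^cn_3\ge0 . \tag{6}
$$

The zeros of $W$ are the uniform phases that coexist with vacuum. With $\tilde n_2=n_2-|g_{12}|n_1/g_{22}$, completing a square gives

$$
\epsilon_{\rm mf}(n)=\epsilon_{\rm mf}(0,\tilde n_2,n_3)+\frac12\Big(g_{11}-\frac{g_{12}^2}{g_{22}}\Big)n_1^2+\Big(g_{13}-\frac{g_{12}g_{23}}{g_{22}}\Big)n_1n_3 . \tag{7}
$$

Both brackets are nonnegative by (3). Replacing a negative $\tilde n_2$ by zero lowers the first term. Since $\epsilon_{\rm qf}$ is monotone and $\mu_1,\mu_2\le0$,

$$
U(n)\ge U\big(0,\max\{\tilde n_2,0\},n_3\big)+|\mu_1|n_1 . \tag{8}
$$

Component 1 is thus absent from the bulk liquid. Writing $V_i=\partial\epsilon/\partial n_i$, we obtain the bulk condition (Sec. II):

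**(B)** $\mu_1,\mu_2,\mu_3^c<0$. For $\phi_i\ge0$, $W$ vanishes only at $0$ and at one point $\phi^c=(0,\phi_2^c,\phi_3^c)$ with $\phi_2^c,\phi_3^c>0$. Moreover $V_1(\phi^c)>\mu_1$.

The last step concerns the surface. Let $\sigma$ be the infimum of $\int(T+W)\,dx$ over planar profiles running from $\phi^c$ at $x=-\infty$ to $0$ at $x=+\infty$. Let $\sigma_0$ be the same infimum with $\phi_1\equiv0$. The surface condition is that component 1 lowers the tension:

**(S)** $\sigma<\sigma_0$.

Sections III and IV derive all of Theorem 1 from (A), (B) and (S). These conditions are therefore a general criterion, which can also be tested outside the range (3).

To see why (S) holds, let the liquid approach saturation, $\mu_2\to0$. Component 3 still decays exponentially outside the surface. Component 2 obeys $\phi_2''\simeq2m_2g_{22}\phi_2^3$, the equation familiar from mean-field critical adsorption [14]. Its tail and the potential felt by component 1 are

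$$
n_2\simeq\frac{1}{m_2g_{22}x^2},\qquad V_1\simeq-\frac{|g_{12}|}{m_2g_{22}}\,\frac1{x^2}. \tag{9}
$$

An attractive inverse-square tail binds, whatever the short-range barrier, once its strength exceeds the Hardy value $1/(8m_1)$. This is the left inequality in (3), or

$$
-a_{12}>\frac{m_2\,a_{22}}{4(m_1+m_2)} . \tag{10}
$$

The threshold depends neither on the core couplings nor on the prescription for $\epsilon_{\rm qf}$. Section II proves (9) and (S). It also shows that the constant is optimal for single-atom binding: below it, a saturated surface binds no atom once $g_{13}$ is large enough.

For $^{23}$Na–$^{39}$K–$^{41}$K we take $(a_{11},a_{22},a_{33},a_{13})=(52,30,63,213)a_0$ from Ref. [4], and treat $a_{12}$ as adjustable, as in Ref. [7]. At $a_{23}=-70a_0$, condition (3) reads

$$
4.7a_0\lesssim-a_{12}\lesssim38a_0 . \tag{11}
$$

The upper end is the (1,2) self-binding threshold, which any two-liquid scheme must exceed. At $a_{23}=-200a_0$ the upper end is about $32a_0$.

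Another candidate is the mixture of Ref. [9], with $1={}^{41}$K$|1,0\rangle$, $2={}^{87}$Rb and $3={}^{41}$K$|1,1\rangle$. There $a_{13}\approx a_{33}\approx62a_0$ and $a_{22}\approx100.4a_0$. Taking also $a_{11}=62a_0$, the conditions become $a_{23}\lesssim-73.6a_0$ and $17a_0\lesssim-a_{12}\lesssim(73.6a_0)^2/|a_{23}|$.

We turn to the collective excitations. In Ref. [4] the core grew at fixed $N_1$, and the surface modes merged into the emission continuum. In our states $N_1$ grows with the area, and bound modes accumulate instead.

**Theorem 2.** *All Bogoliubov frequencies of the states in Theorem 1 are real. Each angular momentum sector $2\le l\le cR$ contains at least two discrete modes below the emission threshold $\min_i|\mu_i|$, with*

$$
0<\omega_{l,1}\le C(l/R)^{3/2},\qquad \omega_{l,1}\le\omega_{l,2}\le C\,l/R . \tag{12}
$$

The two bounds come from a ripple of the whole interface and a compression of the shell along the sphere (Sec. V). With the degeneracy $2l+1$, there are at least of order $R^2$ bound modes.

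In summary, a single quantum droplet can carry a closed, concentric condensate shell as its true ground state. The shell keeps a bounded thickness and a finite peak density at arbitrarily large radius, and its long-wavelength surface excitations do not evaporate.

These statements concern the functional (1). As in Refs. [4,7], it is component 1 that is hollow, not the total density. We have not computed $\mu_*$ or the minimum $N_3$, and the binding should be weak near the threshold (10). The theorem does not cover every pair $(N_1,N_2)$, nor the value $a_{12}=-50a_0$ at which dimers were found. Testing (S) at a given magnetic field needs only a one-dimensional calculation. Vortices and the Berezinskii–Kosterlitz–Thouless transition in such a free-standing film are natural subjects for further study.

---

# Supplementary Materials

Here we prove the two theorems. Taking moduli does not raise the energy, so we work with $\phi_i\ge0$ and regard $W$ as an even function of each $\phi_i$. By (A), the potentials $V_i$ are continuous and $V_i=\sum_jg_{ij}n_j+O(|\phi|^3)$. We write $\partial_i=\partial/\partial\phi_i$.

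## I. The fluctuation energy

We check (A) for the real part of the integral in Eq. (2) of Ref. [4]. This is a technical use of the standard frequency-integral method, and we claim no novelty for it.

Let $K={\rm diag}(k^2/2m_i)$ and $G_{ij}=g_{ij}\phi_i\phi_j$. The squared Bogoliubov energies are the eigenvalues of the symmetric matrix $K^2+2K^{1/2}GK^{1/2}$. For real $E^2$ and $e>0$,

$$
{\rm Re}\,E-e=\frac1\pi\int_0^\infty\ln\Big|\frac{\omega^2+E^2}{\omega^2+e^2}\Big|\,d\omega .
$$

Put $\omega=k^2t/2$ and $p_i^2=m_i/(1+m_i^2t^2)$. Let $\Lambda_a(t)$ be the eigenvalues of the matrix $4p_ip_jG_{ij}$. Then

$$
{\rm Re}\,\epsilon_{\rm qf}=\frac1{8\pi^3}\int_0^\infty\! dt\int_0^\infty\! k^4dk\sum_a h(\Lambda_a/k^2),\qquad h(y)=\ln|1+y|-y+\frac{y^2}2 .
$$

The last two terms of $h$ reproduce the two counterterms. The $k$ integral of each summand vanishes at $\Lambda=0$, and its $\Lambda$ derivative is the principal value $\Lambda^2\int_0^\infty dk/(k^2+\Lambda)$. It therefore equals $\frac\pi5\max(\Lambda,0)^{5/2}$.

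Homogeneity follows. Positivity holds because the largest eigenvalue is at least the largest diagonal entry. In the min–max formula, the Rayleigh quotient can be written as $\sum_{ij}g_{ij}v_iv_j/\sum_i v_i^2/(4p_i^2n_i)$. Hence each positive eigenvalue is nondecreasing in each density.

Finally, ${\rm tr}\,f(M)$ is $C^2$ on symmetric matrices when $f$ is $C^2$ [15]. Since $p_ip_j=O((1+t^2)^{-1})$, dominated convergence gives the remaining properties in (A).

## II. Bulk phases and the planar interface

Assume (2) and (3).

*Proof of (B).* By (8), $\mu_3^c$ is determined on the face $n_1=0$, and all zeros of $W$ lie on that face. At each zero, (8) also gives $V_1-\mu_1\ge|\mu_1|$. The rest of this section refers to $W$ on that face unless stated otherwise.

There $\epsilon_{\rm mf}\ge-Cn_3^2$ and $\epsilon_{\rm qf}\ge cn_3^{5/2}$, so $\mu_3^c$ is finite. By (2) it is negative at $\mu_2=0$. As an infimum of affine functions it is concave, nonincreasing and upper semicontinuous in $\mu_2\le0$. It is therefore continuous at $0$, and $\mu_3^c\le-c$ on some interval $[-\mu_0,0]$.

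On this interval, $U/n_3\le\mu_3^c/2$ implies three bounds:

- $n_2\ge c$, because $U\ge g_{23}n_2n_3$;
- $n_3\ge cn_2$, because $\epsilon_{\rm mf}<0$;
- $n_3\le C$, because $\epsilon_{\rm qf}$ dominates at high density.

So the infimum is attained. Also $W>0$ when $n_3=0<n_2$. Hence all nonzero zeros of $W$ are uniformly bounded and have $n_3\ge2\nu$, for a fixed $\nu>0$.

If $y=n_2/n_3$ at a minimizer, then $-y$ is a supergradient of $\mu_3^c(\mu_2)$. Thus $y$ is unique except at the countably many kinks of this concave function. For given $y$, $U/n_3=-\mu_2y-\alpha n_3+\beta n_3^{3/2}$ with $\alpha,\beta>0$, which has a single minimum. This proves (B). ∎

Planar profiles with $\phi_1=0$ obey

$$
\phi_i''=2m_i(V_i-\mu_i)\phi_i\quad(i=2,3),\qquad T=W, \tag{S1}
$$

with $\mu_3=\mu_3^c$.

**Lemma 1.** *Let $\mu_2=0$. Suppose a nonzero, bounded, nonnegative solution of (S1) on the line tends to $0$ as $x\to+\infty$. Then $n_3$ decays exponentially and $x^2n_2\to1/(m_2g_{22})$.*

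*Proof.* If $\phi_2\equiv0$, then $\phi_3$ is convex and bounded, hence zero. So $\phi_2\not\equiv0$, and uniqueness for the ODE gives $\phi_2>0$ everywhere. Since $V_3\to0$ and $\mu_3^c<0$, comparison gives $\phi_3,\phi_3'=O(e^{-\kappa x})$ for some $\kappa>0$.

Since $V_2\to0$, eventually $\phi_2''\le\gamma^2\phi_2$ with $\gamma=\kappa/4$. Then $w=\phi_2'+\gamma\phi_2$ obeys $w'\le\gamma w$. A negative value of $w$ would force $w\to-\infty$, which is impossible for a bounded solution. Thus $w\ge0$ and $\phi_2\ge ce^{-\kappa x/4}$ for large $x$.

It follows that $\phi_3^2+\phi_3'^2=o(\phi_2^4)$. The identity $T=W$ becomes $\phi_2'^2=m_2g_{22}\phi_2^4(1+o(1))$. As $\phi_2\to0$, this gives $(1/\phi_2)'\to\sqrt{m_2g_{22}}$. ∎

Equation (9) follows, because the fluctuation part of $V_1$ is $O(x^{-3})$.

*Proof of (S).* Suppose $\sigma=\sigma_0$ along a sequence $(\mu_1,\mu_2)\to0$ on which (B) holds. We use the following existence theorem [16]. A continuous nonnegative potential on a closed convex subset of $\mathbb R^d$, with exactly two zeros and bounded away from zero at infinity, admits an energy-minimizing connection between them. Applied to the quadrant $\phi_2,\phi_3\ge0$, it shows that $\sigma_0$ is attained. By evenness of $W$, the minimizer solves (S1).

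These profiles are uniformly bounded. Indeed,

$$
\Big(\sum_i\frac{\phi_i^2}{2m_i}\Big)''\ge\sum_i\phi_i\,\partial_iW>0\quad\text{for large }|\phi|, \tag{S2}
$$

since the degree-five term dominates, and this excludes a large maximum. Their energies are uniformly bounded by that of a linear interpolation between the two zeros.

Translate each profile so that $x=0$ is the last point with $n_3=\nu$. A subsequence converges in $C^1_{\rm loc}$ to a solution of (S1) with $\mu_2=0$. The limit has $\int W\,dx<\infty$, $n_3(0)=\nu$, and $n_3\le\nu$ for $x>0$. Its derivative is bounded, so $W\to0$ as $x\to+\infty$. The only zero of $W$ with $n_3\le\nu$ is the origin, so Lemma 1 applies.

Because $\sigma=\sigma_0$, adding a small compactly supported field $\phi_1\propto\chi$ cannot lower the energy of any profile in the sequence. Expanding to second order and passing to the limit gives

$$
\int\Big(\frac{\chi'^2}{2m_1}+V_1\chi^2\Big)dx\ge0 . \tag{S3}
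$$

Now take $\chi=\sqrt x\,\sin[\pi\ln(x/x_1)/Y]$ on $[x_1,x_1e^Y]$, and zero elsewhere. It satisfies

$$
\int\chi'^2dx=\Big(\frac14+\frac{\pi^2}{Y^2}\Big)\int\frac{\chi^2}{x^2}\,dx .
$$

For large $Y$ and $x_1$, Eq. (9) and the left inequality of (3) contradict (S3). Hence (S) holds whenever (B) holds and $|\mu_1|,|\mu_2|$ are below some $\mu_*>0$. ∎

*Optimality of the constant.* Suppose $8m_1|g_{12}|<m_2g_{22}$, and take any liquid–vacuum solution of (S1) at $\mu_2=0$. It does not depend on $g_{13}$. Monotonicity in (A) gives $V_1\ge g_{12}n_2+g_{13}n_3$.

By Lemma 1 there is $x_1>0$ such that $2m_1V_1\ge-1/(4x^2)$ for $x\ge x_1$ and all $g_{13}\ge0$. For $x\le x_1$, $n_3$ is bounded below. So $2m_1V_1\ge q^2$ there, with $q\to\infty$ as $g_{13}\to\infty$. Completing squares gives

$$
\int_{-\infty}^{x_1}(\chi'^2+q^2\chi^2)\,dx\ge q\chi(x_1)^2,\qquad \int_{x_1}^\infty\Big(\chi'^2-\frac{\chi^2}{4x^2}\Big)dx\ge-\frac{\chi(x_1)^2}{2x_1}.
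$$

There is thus no bound level once $q\ge1/(2x_1)$.

## III. Existence and symmetry

From now on we assume only (A), together with (B) and (S) at a parameter point $p_0=(g_{ij},\mu_1,\mu_2)$. The symbols $\phi^c,\sigma,\sigma_0$ refer to $p_0$, while $W$ and $\mu_3^c$ refer to a nearby point $p$. The notation $o(1)$ means $p\to p_0$ and $N_3\to\infty$.

*The wells of $W$.* At $p_0$, for every $\eta>0$, we have $W+\eta n_3\ge c_\eta(|\phi|^2+|\phi|^5)$. Changing the parameters alters $U$ by $o(1)(|\phi|^2+|\phi|^5)$. Hence $\mu_3^c$ is lower semicontinuous at $p_0$, and testing with $\phi^c$ shows that it is continuous. For each $\delta>0$ and $p$ close enough to $p_0$, it follows that

$$
W\ge c_\delta|\phi|^2\qquad\text{whenever }|\phi-\phi^c|\ge\delta . \tag{S4}
$$

Consequently the infimum in (6) is attained, and $W$ has a zero at distance $o(1)$ from $\phi^c$.

*Upper bound.* Define $R_0$ by $N_3=\frac{4\pi}3n_3^cR_0^3$, and set

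$$
\Omega=F-\mu_3^cN_3=\int(T+W)\,d^3r .
$$

Take a nearly optimal planar profile. Modify its ends so that it equals the nearby zero of $W$ on the far left and $0$ on the far right. Wrap it on a sphere whose radius is fixed by $N_3$. This radius is $R_0(1+o(1))$, so

$$
\inf\Omega\le4\pi R_0^2(\sigma+o(1)). \tag{S5}
$$

In particular $f:=\inf F<0$ for large $N_3$.

*Existence.* Let a nonzero field $\psi$ contain $M<N_3$ atoms of component 3. If $M>0$, dilate its volume by $\theta=N_3/M$. This gives $f\le\theta F[\psi]-(\theta-\theta^{1/3})\int T[\psi]$, and therefore

$$
F[\psi]>\frac M{N_3}f . \tag{S6}
$$

The same holds for $M=0$, since then $F=\Omega>0$.

A minimizing sequence $\phi^{(k)}$ is bounded in $H^1$, because $W+n_3\ge c|\phi|^2$. Since $U\ge-C|\phi|^4$ and $f<0$, its $L^4$ norm does not tend to zero. By Lions' lemma [17], after translations a subsequence has a nonzero weak limit $\phi$.

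The Brezis–Lieb lemma [17] gives $f=F[\phi]+\lim F[\phi^{(k)}-\phi]$, and $N_3$ splits in the same way. If $\phi$ had fewer than $N_3$ atoms of component 3, (S6) would make the right side exceed $f$. So $\phi$ has all of them. The remainder then has nonnegative limiting $F$, and $\phi$ is a minimizer.

*Symmetry.* Every minimizer solves

$$
\Delta\phi_i=m_i\,\partial_iW_\lambda,\qquad W_\lambda=W-\lambda n_3, \tag{S7}
$$

with a multiplier $\lambda$. The chemical potential of component 3 is $\mu_3=\mu_3^c+\lambda$. The nonlinearity is subcritical, so solutions are bounded and $C^2$.

A reflected minimizer has the same $\lambda$, since it agrees with $\phi$ on a half-space where $\phi_3\not\equiv0$. The difference $d$ of the two fields obeys $|\Delta d|\le C|d|$ and vanishes on an open set. Classical unique continuation gives $d=0$. This justifies the reflection argument of the main text, so every nonnegative minimizer is radial.

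Section IV shows that no component vanishes identically. Each is then strictly positive by the maximum principle. Equality in $|\nabla|\phi_i||\le|\nabla\phi_i|$ forces constant phases, which completes Theorem 1(a).

## IV. Density profile and atom numbers

We combine a virial identity with the usual energy comparison for diffuse interfaces [18].

*Virial bounds.* For a radial solution of (S7), $H=T-W_\lambda$ obeys $H'=-4T/r$. Since $r^2H$ is integrable, $H$ decreases to $0$, and so $H\ge0$. Also $(r^3H)'=-r^2(T+3W_\lambda)$, which gives

$$
\int_{r<a}(T+3W)\,d^3r=3\lambda\int_{r<a}n_3\,d^3r-4\pi a^3H(a). \tag{S8}
$$

As $a\to\infty$ the last term has a limit, which must be zero by integrability. With (S5), this yields $0<\lambda\le\Omega/N_3\le C/R_0$.

The maximum principle (S2), now with the Laplacian and $W_\lambda$, gives $|\phi|\le C$. Elliptic estimates then give $|\phi'|\le C$. Returning to (S8),

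$$
\int_{r<a}(T+W)\,d^3r\le Ca^3/R_0\qquad\text{for all }a. \tag{S9}
$$

*One layer carries almost all the energy.* Fix a small $\delta>0$. Let $b$ be the largest radius with $|\phi-\phi^c|\le\delta$. Let $b'>b$ be the first later radius with $|\phi|\le\delta$.

By (S4), the region where $|\phi-\phi^c|>\delta$ holds at most $\Omega/c_\delta$ atoms of component 3. Therefore $b$ exists, and

$$
N_3\le\frac{4\pi}3b^3(n_3^c+C\delta)+\frac{\Omega}{c_\delta},\qquad\text{so}\qquad b\ge(1-C\delta-o(1))R_0 .
$$

On $[b,b']$ we have $W\ge c_\delta\delta^2$. Hence (S5) gives $b'-b\le L$, where $L$ depends on $\delta$ but not on $N_3$.

The two ends of this layer can be joined linearly to $\phi^c$ and $0$ at a planar cost $O(\delta^2)$. By the definition of $\sigma$,

$$
\int_{b<r<b'}(T+W)\,d^3r\ge4\pi b^2(\sigma-C\delta^2-o(1)). \tag{S10}
$$

Comparison with (S5) gives $|b/R_0-1|\le C\delta+o(1)$. It also shows that the energy outside the layer is at most $(C\delta+o(1))R_0^2$.

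*There is no other layer.* Fix a small tolerance $\eta$, and take $\delta<\eta/2$. Suppose that at some $r_1\notin[b,b']$ the distance from $\phi$ to $\{0,\phi^c\}$ equals $\eta$.

By the gradient bound, this distance is at least $\eta/2$ on $[r_1,r_1+h]$, where $h=h(\eta)\le1$. That interval contains neither $b$ nor $b'$, so it lies outside the layer. By (S4) it carries energy at least $c(\eta)(r_1+1)^2$.

Equation (S9) with $a=r_1+1$ forces $r_1+1\ge c'(\eta)R_0$. The energy outside the layer is then at least $c''(\eta)R_0^2$. This is a contradiction if $\delta$ is small enough. By continuity,

$$
|\phi-\phi^c|<\eta\ \text{ on }[0,b],\qquad|\phi|<\eta\ \text{ on }[b',\infty). \tag{S11}
$$

*Exponential localization.* For small $\eta$, (B) and (S11) give $2m_1(V_1-\mu_1)\ge\kappa^2>0$ on both intervals, with $\kappa$ independent of $N_3$. The same bound holds for components 2 and 3 on the outer interval. Comparison with $\sinh(\kappa r)/r$ and $e^{-\kappa r}/r$ yields

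$$
\phi_1\le Ce^{-\kappa(b-r)/2}\quad(r\le b),\qquad|\phi|\le Ce^{-\kappa(r-b')}\quad(r\ge b'). \tag{S12}
$$

*The shell is occupied.* Let $\phi_1$ attain its maximum over $[b,b']$ at $R$. Setting $\phi_1=0$ in the layer does not raise $T$, and changes $W$ by at most $Cn_1(R)$. The endpoints remain within $\delta$ of the two wells. Repeating (S10) with $\sigma_0$ and using (S5) gives

$$
\sigma_0-CL\,n_1(R)\le\sigma+C\delta+o(1).
$$

Choose $\delta$ so that $C\delta<(\sigma_0-\sigma)/2$, which is possible by (S). Then $n_1(R)\ge c$. The gradient bound gives $N_1\ge cR^2$, and (S12) gives the other bounds in (5).

This proves Theorem 1(b). All constants are uniform for $p$ near $p_0$, as claimed in part (c).

*The set of atom numbers.* Fix the couplings and $N_3$. Let $\mu=(\mu_1,\mu_2)$ range over a small square on which the estimates hold. Then $N_1$ is of order $R_0^2$ and $N_2$ is of order $R_0^3$. By (S5), the kinetic energy of each of these components is at most $CN_i$.

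Rescale a minimizer by $\phi_i\to(1+s_i)\phi_i$ for $i=1,2$. This preserves $N_3$. By stationarity and boundedness of $\phi$, it raises $F$ by at most $C\sum_iN_is_i^2$. Use this field as a trial state at $\mu'$, with $s_i$ a small fixed multiple of $\mu_i'-\mu_i$:

$$
f(\mu')\le f(\mu)-\sum_iN_i(\mu_i'-\mu_i)-c\sum_iN_i(\mu_i'-\mu_i)^2 .
$$

Adding the inequality with $\mu$ and $\mu'$ exchanged gives

$$
\sum_i(N_i'-N_i)(\mu_i'-\mu_i)\ge c\big[R_0^2(\mu_1'-\mu_1)^2+R_0^3(\mu_2'-\mu_2)^2\big].
$$

Thus the map $(N_1/R_0,\,N_2/R_0^{3/2})\mapsto(R_0\mu_1,\,R_0^{3/2}\mu_2)$ is well defined and Lipschitz, with a constant independent of $N_3$. Its image is a rectangle of area $cR_0^{5/2}$, so its domain has outer area at least $c'R_0^{5/2}$. The set of pairs $(N_1,N_2)$ therefore has outer area at least $c'R_0^5$. This completes Theorem 1. ∎

## V. Collective modes

Write the time-dependent fields as $e^{-i\mu_it}(\phi_i+u_i+iv_i)$. Linearization gives $\dot u=L_-v$ and $\dot v=-L_+u$, where

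$$
(L_-)_{ij}=\delta_{ij}\Big(-\frac{\Delta}{2m_i}+V_i-\mu_i\Big),\qquad(L_+)_{ij}=-\delta_{ij}\frac{\Delta}{2m_i}+\frac12\partial_i\partial_jW_\lambda .
$$

*Stability.* We have $L_-\ge0$, because each $\phi_i$ is a positive zero mode. Minimality of $F$ gives $\langle u,L_+u\rangle\ge0$ whenever $u_3\perp\phi_3$.

For a mode with $\omega\ne0$, $u$ lies in the range of $L_-$, so $u_3\perp\phi_3$. Moreover $\langle v,L_-v\rangle>0$, since otherwise the mode vanishes. The equations of motion give $\bar\omega\langle u,L_+u\rangle=\omega\langle v,L_-v\rangle$. Hence $\omega$ is real.

*Variational principle.* In a sector $l\ge1$, $L_+\ge0$ and $L_-$ is invertible. The squared frequencies obey the min–max principle for

$$
\frac{\langle u,L_+u\rangle}{D},\qquad D=\langle u,L_-^{-1}u\rangle . \tag{S13}
$$

By (S12), both operators differ from ${\rm diag}(-\Delta/2m_i-\mu_i)$ by decaying potentials. So min–max values below $\min_i\mu_i^2$ are discrete eigenvalues. For $l\ge2$ they are positive, because the centrifugal term makes $L_+$ strictly larger than in the sector $l=1$.

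Inner products below use the measure $r^2dr$. For $2\le l\le cR$, take the trial space

$$
u=\alpha\,\phi'+\beta\,(\phi_1,0,0).
$$

*Numerator.* The vector $\phi'$ is the translational zero mode of $L_+$ at $l=1$. Thus $\langle\phi',L_+\phi'\rangle=(l-1)(l+2)\int T\,dr$.

From Sec. IV, $\int_0^\infty(4T/r)\,dr=H(0)\le\lambda n_3(0)\le C/R$. This bounds $\int_0^RT\,dr$ by a constant, and (S5) bounds $\int_R^\infty T\,dr$.

For the second vector, $L_+$ and $L_-$ differ by a bounded potential. Its expectation is therefore at most $Cl^2\int n_1dr+CN_1\le CR^2$. Since $L_+\ge0$,

$$
\langle u,L_+u\rangle\le C(\alpha^2l^2+\beta^2R^2). \tag{S14}
$$

*Denominator.* As $L_-$ is diagonal, $D=\sum_iD_i$. The Cauchy–Schwarz inequality gives $D_i\ge\langle u_i,w\rangle^2/\langle w,L_-w\rangle$ for any nonzero test function $w$.

Take $w=\theta\phi_i$. Here $\theta=1$ for $|r-R|\le R/(4l)$, $\theta=0$ for $|r-R|\ge R/(2l)$, and $\theta$ is linear in between. For small $c$, the plateau of $\theta$ contains $[R-L,R+L]$. We have

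$$
\langle\theta\phi_i,L_-\theta\phi_i\rangle=\frac1{2m_i}\int n_i\big[r^2\theta'^2+l(l+1)\theta^2\big]dr .
$$

This is at most $ClR$ for $i=3$ and at most $Cl^2$ for $i=1$.

Integration by parts gives $\langle\phi_i',\theta\phi_i\rangle=-\frac12\int n_i(\theta r^2)'dr$, where $|(\theta r^2)'|\le ClR$.

- For $i=3$, the region $r<R-L$ contributes at least $cR^2$ in magnitude, by (S11). The remainder is $O(lR)$, by (S12).
- For $i=1$, the whole integral is $O(lR)$, while $\langle\phi_1,\theta\phi_1\rangle\ge cR^2$.

For $l/R$ small enough, it follows that

$$
D_3\ge c\,\frac{\alpha^2R^3}{l},\qquad D_1\ge\frac{c}{l^2}\max\big\{|\beta|R^2-C|\alpha|lR,\ 0\big\}^2 .
$$

The second bound implies $\beta^2R^4/l^2\le C(D_1+\alpha^2R^2)\le C'(D_1+D_3)$. Therefore

$$
D\ge c\Big(\frac{\alpha^2R^3}{l}+\frac{\beta^2R^4}{l^2}\Big). \tag{S15}
$$

By (S14) and (S15), the quotient (S13) is at most $Cl^3/R^3$ when $\beta=0$. It is at most $Cl^2/R^2$ on the whole two-dimensional trial space. For $l\le cR$ with $c$ small, both bounds lie below $\min_i\mu_i^2$. The min–max principle gives (12) and proves Theorem 2. ∎
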